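\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mD}{\mathbb{D}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Nearest neighbors and holomorphic motions]{Nearest neighbors, holomorphic motions and Assouad dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Menssen and Younsi proved that, under a holomorphic motion, the reciprocal of the quasi-Assouad dimension of a bounded set is an infimum of positive harmonic functions. We give a short proof whose only analytic ingredients are the classical theorems of Schottky and Harnack. It rests on a formula for the dimension in terms of nearest-neighbor distances in finite subsets. The same proof applies to symmetric motions, and also to Assouad dimension, which answers a question of Menssen and Younsi.
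\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

Throughout, $\mD$ is the open unit disk of the complex plane $\mC$, and $\hC=\mC\cup\{\infty\}$.

\begin{definition}
A map $f:\mD\times\hC\to\hC$, written $f(\lambda,z)=f_\lambda(z)$, is a \textit{holomorphic motion} if it is holomorphic in $\lambda$, if every $f_\lambda$ is injective, and if $f_0$ is the identity. The image $f_\lambda(E)$ of a set $E$ is denoted by $E_\lambda$.
\end{definition}

As in \cite{MY26}, motions are normalized so that every $f_\lambda$ fixes $0$, $1$ and $\infty$.

The notion goes back to Ma\~n\'e, Sad and Sullivan \cite{MSS83}. It has been a central tool for studying the distortion of dimension since Astala's work on quasiconformal mappings \cite{As94} and Smirnov's work on quasicircles \cite{Sm10}. Fuhrer, Ransford and Younsi \cite{FRY23} asked what kind of function of $\lambda$ the dimension of $E_\lambda$ can be, and were led to the following class.

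\begin{definition}
A function $\mD\to[0,\infty)$ is \textit{inf-harmonic} if it is the pointwise infimum of a family of positive harmonic functions on $\mD$.
\end{definition}

\begin{theorem}[Fuhrer--Ransford--Younsi]
Let $\dim$ be upper Minkowski dimension or packing dimension. For every holomorphic motion and every bounded set $E\subset\mC$, the function $\lambda\mapsto1/\dim E_\lambda$ is inf-harmonic, unless $\dim E_\lambda$ vanishes identically.
\end{theorem}

The corresponding statement is false for Hausdorff dimension and for lower Minkowski dimension, by an example of Ransford and Younsi \cite{RY26}. Menssen and Younsi proved it for quasi-Assouad dimension $\dim_{qA}$ \cite[Theorem~1.9]{MY26}, and asked whether it holds for Assouad dimension $\dim_A$ \cite[Question~1.11]{MY26}. The purpose of this note is to give a simpler proof of their theorem. The proof also answers their question.

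\begin{theorem}
\label{T:main1}
Let $\dim$ be $\dim_{qA}$ or $\dim_A$. For every holomorphic motion $f$ and every non-empty bounded set $E\subset\mC$, the function $\lambda\mapsto1/\dim E_\lambda$ is inf-harmonic on $\mD$, unless $\dim E_\lambda=0$ for all $\lambda\in\mD$.
\end{theorem}

This recovers the following bounds, which are due to Chrontsios Garitsis and Tyson \cite{CT23} for $\dim_A$ and appear in \cite[Corollary~1.10]{MY26} for $\dim_{qA}$. Here \textit{$k$-quasiconformal} means that the Beltrami coefficient satisfies $\|\mu\|_\infty\le k<1$.

\begin{corollary}
\label{C:qc}
Let $\dim$ be $\dim_{qA}$ or $\dim_A$, let $\phi$ be a $k$-quasiconformal homeomorphism of $\mC$, and put $K:=(1+k)/(1-k)$. Every bounded set $E\subset\mC$ with $\dim E>0$ satisfies
\[
\frac1K\Bigl(\frac1{\dim E}-\frac12\Bigr)\le\frac1{\dim\phi(E)}-\frac12\le K\Bigl(\frac1{\dim E}-\frac12\Bigr).
\]
\end{corollary}

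There is also a symmetric version of Theorem~\ref{T:main1}, which for $\dim_{qA}$ is \cite[Theorem~1.13]{MY26}.

\begin{definition}
A holomorphic motion $f$ is \textit{symmetric} if $f_{\bar\lambda}(\bar z)=\overline{f_\lambda(z)}$ for all $\lambda\in\mD$ and $z\in\mC$. A function $\mD\to[0,\infty)$ is \textit{inf-sym-harmonic} if it is the pointwise infimum of a family of positive harmonic functions $u$ with $u(\bar\lambda)=u(\lambda)$.
\end{definition}

\begin{theorem}
\label{T:main2}
If $f$ is symmetric and $E\subset\mR$, then Theorem~\ref{T:main1} holds with ``inf-sym-harmonic'' in place of ``inf-harmonic''.
\end{theorem}

Consequently Smirnov's bound for quasicircles, proved in \cite{Sm10} for Hausdorff dimension and in \cite{MY26} for $\dim_{qA}$, holds for $\dim_A$ as well.

\begin{corollary}
\label{C:circle}
The image $\Gamma$ of the unit circle under a $k$-quasiconformal homeomorphism of $\mC$ satisfies $\dim_{qA}\Gamma\le\dim_A\Gamma\le1+k^2$.
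\end{corollary}

The proof in \cite{MY26} first characterizes $\dim_{qA}$ by packings with disks of unequal radii. It transports these packings using the quasiconformality of $f_\lambda$, applies an implicit function theorem for inf-harmonic functions from \cite{FRY23}, and extracts three successive limits. The construction is then repeated for symmetric motions. We work instead with one explicit number $\Phi(X)$ attached to a finite set $X$, a normalized mean of the logarithms of its nearest-neighbor distances. The inequality $N!\ge(N/e)^N$ shows that these numbers compute $1/\dim$. Schottky's theorem shows that $\Phi(X_\lambda)$ is harmonic in $\lambda$ up to an error $O(1/\log\#X)$. One extraction of a subsequence then gives Theorems~\ref{T:main1} and~\ref{T:main2} together. The theory of quasiconformal mappings is needed only for the corollaries.

Several of the ideas are borrowed. Applying Harnack's inequality to an average of logarithms of moving lengths is the method of \cite{As94} and \cite{Sm10}; in their language, $\Phi$ is a Lyapunov exponent divided by an entropy, both taken with uniform weights. The use of a ratio omitting $0$ and $1$ in Lemma~\ref{L:qs} comes from the $\lambda$-lemma of \cite{MSS83}. The estimate in Lemma~\ref{L:adm}, and the plan of obtaining majorants of $1/\dim$ from a normal family, are taken from \cite[\S5]{FRY23}. Nearest-neighbor distances have long been used to estimate dimension \cite{BP85} and entropy \cite{KL87} from random samples.

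Section~\ref{S:prelim} collects definitions and classical facts. The formula for the dimension is established in Section~\ref{S:char}. Theorems~\ref{T:main1} and~\ref{T:main2} are proved in Sections~\ref{S:main1} and~\ref{S:main2}, and the corollaries in Section~\ref{S:qc}.

\section{Preliminaries}
\label{S:prelim}

\subsection{Holomorphic motions}

Given a holomorphic motion $f$, we abbreviate $f_\lambda(z)$ to $z_\lambda$. If $x,y\in\mC$ are distinct, then $x_\lambda-y_\lambda$ is a finite, zero-free holomorphic function of $\lambda$. Hence $\log|x_\lambda-y_\lambda|$ is harmonic on $\mD$.

We use Schottky's theorem in the following form; see \cite[Chapter~XII, \S3]{Co78}.

\begin{theorem}[Schottky]
For $0<p<1$ and $T>0$ there is a constant $S(p,T)\ge1$ such that every holomorphic function $g:\mD\to\mC\setminus\{0,1\}$ with $|g(0)|\le T$ satisfies $|g(\lambda)|\le S(p,T)$ for $|\lambda|\le p$.
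\end{theorem}

\begin{lemma}
\label{L:qs}
Let $f$ be a holomorphic motion, let $0<p<1$, and put $H_p:=S(p,1)$.
\begin{enumerate}[\normalfont(i)]
\item If $x,y,z\in\mC$ and $|x-y|\le|x-z|$, then $|x_\lambda-y_\lambda|\le H_p|x_\lambda-z_\lambda|$ for $|\lambda|\le p$.
\item If $E\subset\mC$ is bounded, then $\sup_{|\lambda|\le p}\diam E_\lambda<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we may assume that $x,y,z$ are distinct, and we apply Schottky's theorem to $g(\lambda)=(x_\lambda-y_\lambda)/(x_\lambda-z_\lambda)$. For (ii) we apply it to $g(\lambda)=z_\lambda$, where $z\in E\setminus\{0,1\}$. In both cases $g$ omits $0$ and $1$ because $f_\lambda$ is injective.
\end{proof}

\subsection{Harmonic functions}

\textit{Harnack's inequality} states that a non-negative harmonic function $v$ on the disk $\{|\lambda|<p\}$ satisfies
\[
\frac{p-|\lambda|}{p+|\lambda|}\,v(0)\le v(\lambda)\le\frac{p+|\lambda|}{p-|\lambda|}\,v(0).
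\]
We also use its standard consequence, \textit{Harnack's compactness theorem}: if a sequence of harmonic functions on $\mD$ is uniformly bounded below on each compact set and bounded above at one point, then a subsequence converges locally uniformly to a harmonic function on $\mD$. See \cite[\S1.3]{Ra95}.

\subsection{Assouad dimension and quasi-Assouad dimension}

Let $F\subset\mC$ be non-empty and bounded. A set is \textit{$r$-separated} if any two of its points are at distance at least $r$. We write $\overline B(x,R)$ for a closed disk and $\#Y$ for the cardinality of $Y$.

\begin{definition}
For $0\le\theta<1$, let $h_F(\theta)$ be the infimum of those $s\ge0$ for which there is $C>0$ such that
\begin{equation}
\label{E:def}
\#Y\le C(R/r)^s
\end{equation}
whenever $x\in F$, $0<R<1$, $0<r<R^{1+\theta}$ and $Y\subset F\cap\overline B(x,R)$ is $r$-separated. The function $h_F$ is non-increasing, and one sets
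\[
\dim_AF:=h_F(0),\qquad \dim_{qA}F:=\lim_{\theta\to0^+}h_F(\theta)=\sup_{0<\theta<1}h_F(\theta).
\]
\end{definition}

The definition is often phrased, as in \cite{MY26}, with the least number $N_r$ of open sets of diameter at most $r$ that cover $F\cap\overline B(x,R)$. This gives the same $h_F$, because the largest size $P_r$ of an $r$-separated subset satisfies $P_r\le N_{r/2}$ and $N_r\le P_{r/2}$. Since $F$ is bounded, allowing $R\ge1$ in the definition of $\dim_A$ also changes nothing. Both dimensions are at most $2$, are unchanged by bi-Lipschitz maps (in particular by dilations), and are finitely stable. For these basic facts see \cite{Fr21}, and also \cite{LX16}, where L\"u and Xi introduced $\dim_{qA}$.

\section{A nearest-neighbor characterization of quasi-Assouad dimension}
\label{S:char}

\begin{definition}
A \textit{configuration} is a finite set $X\subset\mC$ with $N\ge2$ points. For $x\in X$, let $\rho(x,X)$ be the distance from $x$ to $X\setminus\{x\}$, and define
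\[
\Phi(X):=\frac1{N\log N}\sum_{x\in X}\log\frac{\diam X}{\rho(x,X)}\ \ge0.
\]
A sequence of configurations $(X_n)$ is \textit{admissible} if $\#X_n\to\infty$ and there is a constant $A>0$ such that
\begin{equation}
\label{E:adm}
\log\frac1{\diam X_n}\le A\log\#X_n\qquad(n\ge1).
\end{equation}
\end{definition}

Since $\#X_n\ge2$, adding a constant to the left side of \eqref{E:adm} does not affect admissibility. Below we use the conventions $1/0=\inf\emptyset=\infty$.

\begin{theorem}
\label{T:char}
For every non-empty bounded set $F\subset\mC$,
\[
\frac1{\dim_{qA}F}=\inf_{(X_n)}\ \liminf_{n\to\infty}\Phi(X_n),
\]
where $(X_n)$ ranges over the admissible sequences of configurations in $F$. The same formula gives $1/\dim_AF$ if condition \eqref{E:adm} is dropped.
\end{theorem}

\begin{proof}
Both sides are unchanged by dilations, so we may assume that $\diam F<1$.

We first prove the inequality $\le$. Let $s>\dim_{qA}F$ and $0<\theta<1$, and take $C$ as in \eqref{E:def}. Let $X\subset F$ be a configuration of diameter $R$. Number its points $x_1,\dots,x_N$ so that the distances $r_j:=\rho(x_j,X)$ satisfy $R\ge r_1\ge\dots\ge r_N$. The first $j$ points lie in $\overline B(x_1,R)$ and are $r_j$-separated. They are therefore also $r$-separated for the smaller number $r:=\frac12R^\theta r_j$, and $r<R^{1+\theta}$. Thus \eqref{E:def} gives
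\[
j\le 2^sC\,R^{-s\theta}\,(R/r_j)^s\qquad(1\le j\le N).
\]
Take logarithms and average over $j$. Since $N!\ge(N/e)^N$, we obtain
\begin{equation}
\label{E:key}
\log N-1\le\log(2^sC)+s\theta\log(1/R)+s\,\Phi(X)\log N.
\end{equation}
Apply this along an admissible sequence $(X_n)$ and divide by $\log\#X_n$. The result is $1\le s\theta A+s\liminf_n\Phi(X_n)$, where $A$ depends only on the sequence. Letting $\theta\to0$ and then $s\to\dim_{qA}F$ gives $\liminf_n\Phi(X_n)\ge1/\dim_{qA}F$.

For the reverse inequality we may assume that $\dim_{qA}F>0$. Let $0<t<\dim_{qA}F$, and choose $\theta\in(0,1)$ with $t<h_F(\theta)$. Then \eqref{E:def} fails with exponent $t$ for every constant. So for each $n\ge1$ there are $0<R_n<1$, $0<\delta_n<R_n^{1+\theta}$ and a $\delta_n$-separated set $X_n\subset F$ such that
\[
\diam X_n\le2R_n\qquad\text{and}\qquad\#X_n>n\,(2R_n/\delta_n)^t.
\]
It follows that $\#X_n>n$ and
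\[
\Phi(X_n)\le\frac{\log(2R_n/\delta_n)}{\log\#X_n}\le\frac1t.
\]
The sequence is admissible, because $R_n>\delta_n^{1/(1+\theta)}$ and $\diam X_n\ge\delta_n$ give
\[
\log\#X_n\ge\frac{t\theta}{1+\theta}\log\frac1{\delta_n}\ge\frac{t\theta}{1+\theta}\log\frac1{\diam X_n}.
\]
Letting $t\to\dim_{qA}F$ proves the formula.

For $\dim_A$, take $\theta=0$ in both parts. The term with $\log(1/R)$ in \eqref{E:key} vanishes, so \eqref{E:adm} is not needed in the first part, and it does not have to be checked in the second.
\end{proof}

\section{Proof of Theorem \ref{T:main1}}
\label{S:main1}

Fix a holomorphic motion $f$ and a non-empty bounded set $E\subset\mC$. Each $E_\lambda$ is bounded, by Lemma~\ref{L:qs}(ii). The next two lemmas describe how the motion acts on admissible sequences and on $\Phi$.

\begin{lemma}
\label{L:adm}
Let $\lambda\in\mD$. A sequence $(X_n)$ of configurations in $E$ is admissible if and only if $(f_\lambda(X_n))$ is admissible.
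\end{lemma}

\begin{proof}
Fix $p\in(|\lambda|,1)$. By Lemma~\ref{L:qs}(ii) there is $M>0$ such that, for all distinct $x,y\in E$, the harmonic function $\zeta\mapsto\log(M/|x_\zeta-y_\zeta|)$ is positive on $\{|\zeta|<p\}$. Apply Harnack's inequality and minimize over distinct $x,y\in X_n$. With $\tau:=(p+|\lambda|)/(p-|\lambda|)$, this gives
\[
\frac1\tau\log\frac M{\diam X_n}\le\log\frac M{\diam f_\lambda(X_n)}\le\tau\log\frac M{\diam X_n}.
\]
Since $\#f_\lambda(X_n)=\#X_n$, the lemma follows.
\end{proof}

\begin{lemma}
\label{L:harm}
For every configuration $X$ there is a harmonic function $u_X$ on $\mD$ such that, for all $p\in(0,1)$,
\[
0\le\Phi(X_\lambda)-u_X(\lambda)\le\frac{\log(2H_p^2)}{\log\#X}\qquad(|\lambda|\le p).
\]
\end{lemma}

\begin{proof}
Choose $a,b\in X$ with $|a-b|=\diam X$, and for each $x\in X$ choose a nearest point $x^*$ of $X\setminus\{x\}$. With $N:=\#X$ and $x^*_\lambda:=f_\lambda(x^*)$, define the harmonic function
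\[
u_X(\lambda):=\frac1{N\log N}\sum_{x\in X}\log\frac{|a_\lambda-b_\lambda|}{|x_\lambda-x^*_\lambda|}.
\]
We have $|a-y|\le|a-b|$ for all $y\in X$, and $|x-x^*|\le|x-y|$ for all $y\in X\setminus\{x\}$. For $|\lambda|\le p$, Lemma~\ref{L:qs}(i) therefore yields
\[
1\le\frac{\diam X_\lambda}{|a_\lambda-b_\lambda|}\le2H_p
\qquad\text{and}\qquad
1\le\frac{|x_\lambda-x^*_\lambda|}{\rho(x_\lambda,X_\lambda)}\le H_p.
\]
Multiply these two estimates, take logarithms, sum over $x\in X$ and divide by $N\log N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main1}]
Suppose first that $\dim=\dim_{qA}$. Let $\cU$ be the family of those harmonic functions $u$ on $\mD$ that can be written as
\begin{equation}
\label{E:family}
u(\lambda)=\lim_{n\to\infty}\Phi(f_\lambda(X_n))\qquad(\lambda\in\mD)
\end{equation}
for some admissible sequence $(X_n)$ in $E$. By Lemma~\ref{L:adm} and Theorem~\ref{T:char},
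\begin{equation}
\label{E:major}
u(\lambda)\ge\frac1{\dim E_\lambda}\ge\frac12\qquad(u\in\cU,\ \lambda\in\mD).
\end{equation}

Suppose that $\dim E_{\lambda_0}>0$, and let $1/\dim E_{\lambda_0}<c<\infty$. We claim that some $u\in\cU$ satisfies $u(\lambda_0)\le c$. By Theorem~\ref{T:char} and Lemma~\ref{L:adm}, after passing to a subsequence, there is an admissible sequence $(X_n)$ in $E$ with $\Phi(f_{\lambda_0}(X_n))<c$ for all $n$. Since $\Phi\ge0$, Lemma~\ref{L:harm} shows that the functions $u_{X_n}$ are uniformly bounded below on compact sets. It also shows that $u_{X_n}(\lambda_0)<c$. By Harnack's compactness theorem, a subsequence converges to a harmonic function $u$ on $\mD$ with $u(\lambda_0)\le c$. The error in Lemma~\ref{L:harm} tends to $0$ because $\#X_n\to\infty$, so \eqref{E:family} holds along this subsequence. Hence $u\in\cU$, and the claim is proved.

If $\dim E_\lambda$ is not identically zero, then $\cU$ is non-empty by the claim, and \eqref{E:major} shows that $\dim E_\lambda>0$ for every $\lambda$. The claim therefore applies at every point of $\mD$. Together with \eqref{E:major} it gives
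\begin{equation}
\label{E:final}
\frac1{\dim E_\lambda}=\inf_{u\in\cU}u(\lambda)\qquad(\lambda\in\mD),
\end{equation}
which is the required representation.

For $\dim=\dim_A$, drop \eqref{E:adm} from the definition of admissibility. Lemma~\ref{L:adm} becomes trivial, and the argument is otherwise identical.
\end{proof}

\section{Proof of Theorem \ref{T:main2}}
\label{S:main2}

\begin{proof}
Let $f$ be symmetric and $E\subset\mR$. For a configuration $X\subset E$, the set $f_{\bar\lambda}(X)$ is the reflection of $f_\lambda(X)$ in the real axis, so $\Phi$ takes the same value on both. By \eqref{E:family}, every $u\in\cU$ satisfies $u(\bar\lambda)=u(\lambda)$. The theorem now follows from \eqref{E:final}.
\end{proof}

\section{Applications to quasiconformal mappings}
\label{S:qc}

The deductions in this section are the standard ones from \cite{As94,Sm10,FRY23,MY26}. We may assume that $0<k<1$. We need the Ahlfors--Bers theorem \cite{AB60}: if $\nu\in L^\infty(\mC)$ and $\|\nu\|_\infty\le1$, then for each $\lambda\in\mD$ there is a unique quasiconformal homeomorphism $f_\lambda$ of $\hC$ that fixes $0,1,\infty$ and has Beltrami coefficient $\lambda\nu$, and these maps form a holomorphic motion.

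\begin{proof}[Proof of Corollary~\ref{C:qc}]
After composing with a similarity, $\phi$ fixes $0$ and $1$. If $\mu$ is its Beltrami coefficient, then the motion given by $\nu=\mu/k$ has $f_k=\phi$. For $u\in\cU$, the harmonic function $v:=u-\frac12$ is non-negative by \eqref{E:major}. Harnack's inequality gives $v(0)/K\le v(k)\le Kv(0)$. Take the infimum over $\cU$ and use \eqref{E:final}.
\end{proof}

A \textit{$k$-quasiline} is the image of $\mR$ under a $k$-quasiconformal homeomorphism of $\mC$. The second corollary uses Smirnov's symmetrization \cite[Theorem~4]{Sm10}.

\begin{lemma}[Smirnov]
\label{L:smirnov}
Every $k$-quasiline equals $\phi(\mR)$ for some $k$-quasiconformal homeomorphism $\phi$ of $\mC$ whose Beltrami coefficient satisfies $\mu(\bar z)=-\overline{\mu(z)}$ almost everywhere.
\end{lemma}

\begin{proof}[Proof of Corollary~\ref{C:circle}]
By finite stability, it is enough to bound $\dim_A\gamma$ for a closed subarc $\gamma\ne\Gamma$. A M\"obius map that sends a point of $\Gamma\setminus\gamma$ to $\infty$ is bi-Lipschitz on $\gamma$, and it carries the rest of $\Gamma$ onto a $k$-quasiline. After a further similarity, we may thus assume that $\gamma=\phi(E)$, where $E\subset\mR$ is a compact interval and $\phi$ is as in Lemma~\ref{L:smirnov} and fixes $0$ and $1$.

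The motion given by $\nu=\mu/(ik)$ has $f_{ik}=\phi$. Since $\nu(\bar z)=\overline{\nu(z)}$, uniqueness shows that this motion is symmetric. Let $u\in\cU$, where $\cU$ is the family for $\dim_A$, and put $v:=u-\frac12$. By \eqref{E:major} we have $v\ge0$, and $v(0)\ge\frac12$ because $\dim_AE=1$. The even part $\frac12(v(\lambda)+v(-\lambda))$ equals $w(\lambda^2)$ for a non-negative harmonic function $w$ on $\mD$. By Section~\ref{S:main2} we have $v(-ik)=v(ik)$, so Harnack's inequality for $w$ gives
\[
u(ik)=\frac12+w(-k^2)\ge\frac12+\frac12\cdot\frac{1-k^2}{1+k^2}=\frac1{1+k^2}.
\]
By \eqref{E:final}, $\dim_A\gamma\le1+k^2$.
\end{proof}

\end{document}
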